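\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\Def[1]{\textbf{#1}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Arr{\mathcal{A}}
\newcommand\D{\mathcal{D}}
\newcommand\inner[1]{\langle #1\rangle}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\conv}{conv}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\title[Inscribed zonotopes in rank at least four]{Inscribed zonotopes and reflection arrangements in rank at least four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Manecke and Sanyal conjectured that the hyperplane arrangement of an inscribed zonotope of dimension at least three is combinatorially a restriction of a reflection arrangement. We prove this for all irreducible arrangements of rank at least four, even up to linear isomorphism. In rank three we show that there are only finitely many irreducible combinatorial types. Both results rest on a bound for the number of edges of a two-dimensional face.
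\end{abstract}

\maketitle

\section{Introduction}

A \Def{zonotope} is a Minkowski sum of segments $Z=[-z_1,z_1]+\dots+[-z_n,z_n]\subset\R^d$. Its normal fan is cut out by the arrangement $\Arr=\{z_1^\perp,\dots,z_n^\perp\}$. Following Manecke and Sanyal~\cite{MS}, we call an arrangement \Def{strongly inscribable} if it arises in this way from a zonotope with all vertices on a sphere. Reflection arrangements and their restrictions are examples. Winter~\cite{Winter} asked whether there are other combinatorial types, and the main conjecture of~\cite{MS} says that there are none.

\begin{conj}[{\cite[Conjecture~1.7]{MS}}]\label{conj}
In rank $d\ge3$, the only combinatorial types of strongly inscribable arrangements are those of restrictions of reflection arrangements.
\end{conj}

Manecke and Sanyal proved that strongly inscribable arrangements are simplicial, and they checked the conjecture against the Gr\"unbaum--Cuntz catalog of simplicial line arrangements. By a theorem of Cuntz~\cite{Cuntz27}, this covers rank three with at most $27$ hyperplanes. Their further conclusions, namely the conjecture in rank three and the finiteness of the number of irreducible types in each rank, assume that the catalog is complete. Silva~\cite{Silva} recently showed that it is not. For the related class of Euclidean $\vee$-systems, de~Borbon, Panov and Veselov~\cite{BPV} have a rank-three classification that also ends at $27$ hyperplanes.

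We settle the conjecture in every rank from four on, with a stronger conclusion.

\begin{thm}\label{thm:main}
Every irreducible strongly inscribable arrangement of rank $d\ge4$ is linearly isomorphic to a restriction of a reflection arrangement.
\end{thm}

We do not settle rank three. There we prove finiteness without any hypothesis.

\begin{thm}\label{thm:finite}
The number of hyperplanes of an irreducible strongly inscribable arrangement of rank three is bounded by an absolute constant.
\end{thm}

Thus the conclusion of~\cite[Theorem~1.6]{MS} holds unconditionally. Moreover, Conjecture~\ref{conj} has at most finitely many irreducible counterexamples in all ranks together. Both theorems are derived from the following local bound.

\begin{thm}\label{thm:ten}
In an irreducible strongly inscribable arrangement of rank at least three, every flat of codimension two lies in at most $10$ hyperplanes. Equivalently, every $2$-face of an inscribed zonotope for the arrangement has at most $20$ edges.
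\end{thm}

The constant $10$ is exactly what we need. Together with an inequality of Langer~\cite{Langer}, it implies that in rank $d\ge4$ each irreducible localization of rank three has at most $27$ hyperplanes, and so is known. We then show that these localizations fit together to a crystallographic arrangement or to the reflection arrangement $H_4$. Cuntz and M\"ucksch~\cite{CM} made a similar passage for supersolvable arrangements. Here the difficulty is that a localization of rank two can be crystallographic in two ways, and we use the edge lengths of the zonotope to decide between them.

The proof of Theorem~\ref{thm:ten} is elementary. Its main step can be seen as a local version of the argument with four hexagons in~\cite[Section~6.1]{MS}, and its use of parallel chords is reminiscent of the $U$-polygons of Gardner and Gritzmann~\cite{GG}. Theorem~\ref{thm:finite} uses the structure theorem of Green and Tao~\cite{GT}. Theorem~\ref{thm:main} relies on the computer-assisted results of~\cite{Cuntz27,MS,CH}, which we quote in Section~\ref{sec:back}. No new machine computation is needed.

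Section~\ref{sec:back} collects the background. In Section~\ref{sec:polygon} we attach a convex polygon to a flat of codimension two, and in Section~\ref{sec:ten} we use it to prove Theorem~\ref{thm:ten}. Sections~\ref{sec:three} and~\ref{sec:higher} contain the proofs of Theorems~\ref{thm:finite} and~\ref{thm:main}. Section~\ref{sec:close} describes what is left open.

\section{Inscribed and crystallographic arrangements}\label{sec:back}

All arrangements are essential. By an \Def{inscribed arrangement} we mean an arrangement $\Arr$ together with normal vectors $z_H$, its \Def{generators}, such that $\sum_H[-z_H,z_H]$ is inscribed. A \Def{root} is any nonzero normal vector of a hyperplane of $\Arr$. Proportional roots are counted once. We identify localizations with subspaces spanned by roots. A \Def{root plane} is such a subspace of dimension two, and its \Def{size} is the number of roots in it. It is irreducible if its size is at least $3$.

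We use the following facts.
\begin{enumerate}
\item[(I1)] A zonotope is inscribed if and only if in every root plane, with generators $z_1,\dots,z_m$, $-z_1,\dots,-z_m$ in cyclic order, we have $\sum_{j<i}\inner{z_i,z_j}=\sum_{j>i}\inner{z_i,z_j}$ for all $i$ \cite[Theorem~4.12]{MS}.
\item[(I2)] In an inscribed arrangement, consecutive roots of a root plane enclose an angle of at most $\pi/2$. In a plane of size $2$ the roots are orthogonal. In a plane of size $4$, the first and third of three consecutive angles add up to $\pi/2$ \cite[Example~3.4, Corollary~3.5]{MS}.
\item[(I3)] Inscribed arrangements are simplicial, and their localizations and restrictions are inscribed \cite[Theorems~1.2 and~1.4]{MS}. Restrictions of irreducible simplicial arrangements are irreducible \cite[Lemma~3.11]{CM}.
\item[(I4)] An inscribed arrangement is reducible if and only if its roots split into two nonempty mutually orthogonal sets \cite[Proposition~4.2]{MS}.
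\end{enumerate}
By (I4), an irreducible root plane and a root that is neither in it nor orthogonal to it span an irreducible localization. Hence, in an irreducible inscribed arrangement of rank at least three, every irreducible root plane lies in an irreducible localization of rank three.

The next statement combines~\cite{Cuntz27} with \cite[Propositions~5.7 and~6.8]{MS}. Its last sentence is contained in \cite[Remark~6.12 and Figure~9]{MS}. We use the names of~\cite{MS}.

\begin{thm}[Cuntz; Manecke--Sanyal]\label{thm:list}
An irreducible inscribed arrangement of rank three with at most $27$ hyperplanes is linearly isomorphic to $H_3$ or to one of fifteen restrictions of Weyl arrangements. These are
\[
A_3,\ \D_{3,1},\ \D_{3,2},\ B_3,\ \Arr_3(10,2),\ \Arr_3(11,1),\ \Arr_3(13,1),\ \Arr_3(13,2),
\]
and seven further restrictions of $E_6$, $E_7$ or $E_8$. For these seven and for $H_3$, the inner product and the inscribed zonotope are unique up to scaling.
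\end{thm}

A simplicial arrangement is \Def{crystallographic} if one can choose roots $\pm\alpha_H$ so that the roots of the walls of each region generate one and the same lattice~\cite{CuntzCryst}. For a restriction of a Weyl arrangement one may take the primitive restricted roots \cite[Section~3]{CL}. The classification of Cuntz and Heckenberger~\cite{CH} gives a converse.

\begin{thm}[{\cite{CH}, \cite[Section~3]{CL}}]\label{thm:CH}
Every irreducible crystallographic arrangement of rank at least four is linearly isomorphic to a restriction of a Weyl arrangement.
\end{thm}

\section{The polygon of a root plane}\label{sec:polygon}

In this section and the next, $\Arr$ is an irreducible inscribed arrangement in $\R^3$, and $\Pi=\R^2\times\{0\}$ is a root plane of size $m\ge3$. Up to sign, the generators outside $\Pi$ are $\lambda_w(w,1)$, where $\lambda_w>0$ and $w$ runs through a finite set $S\subset\R^2$. The \Def{polygon} of $\Pi$ is $W=\conv S$.

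\subsection{Chords}
The $m$ lines in $\R^2$ orthogonal to the roots in $\Pi$ are the \Def{axes}. The origin divides them into $2m$ \Def{rays}. A \Def{chord} is a line that is perpendicular to an axis and meets $S$.

Consider a chord at distance $X$ from the origin. Let its points in $S$ have weights $\lambda_1,\dots,\lambda_s$ and signed distances $Y_1>\dots>Y_s$ from the axis. Let $\ell$ be the length of the generator in $\Pi$ parallel to the chord, and put $c=1+X^2$ and $\Lambda=\sum_j\lambda_j$. For the corresponding root plane, (I1) reads
\begin{gather}
\textstyle\sum_j\lambda_jY_j=0,\label{eq:bal}\\
\textstyle\ell Y_i+\lambda_i(c+Y_i^2)+2\sum_{j<i}\lambda_j(c+Y_iY_j)=c\Lambda\qquad(1\le i\le s).\label{eq:chord}
\end{gather}
In particular, a single point on a chord lies on the axis. If a chord has exactly two points $w,w'$, then
\begin{equation}\label{eq:two}
\lambda_w\bigl(|w|^2-\inner{w,w'}\bigr)=\lambda_{w'}\bigl(|w'|^2-\inner{w,w'}\bigr)>0 .
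\end{equation}
Suppose that a line is not a chord and has outermost points $w\ne w'$ in $S$. Then $(w,1)$ and $-(w',1)$ are consecutive roots, so $1+\inner{w,w'}\le0$ by (I2). We use this in the following form.
\begin{enumerate}
\item[(A)] A line whose outermost points $w\neq w'$ in $S$ satisfy $\inner{w,w'}\ge0$ is a chord.
\end{enumerate}

\begin{lem}\label{lem:polygon}
The origin is interior to $W$. Every edge of $W$ is crossed in its interior by a ray perpendicular to it, and every other ray passes through a vertex. Hence $W$ has $N\ge m$ vertices, with equality exactly if all vertices lie on rays.
\end{lem}
\begin{proof}
By irreducibility, $S$ contains a point $w\ne0$. It lies off at least two axes, so \eqref{eq:bal} shows that $W$ is two-dimensional. Summing \eqref{eq:bal} over all chords of two axes gives $\sum\lambda_ww=0$, so the origin is interior.

Let $h_W$ be the support function of $W$, and let $C$ be the sector between two consecutive rays. Then $\{(x,-t):x\in C,\ t\ge h_W(x)\}$ is a region of $\Arr$. It is simplicial, so $h_W$ is linear on $C$. Thus every outer edge normal spans a ray, and by \eqref{eq:bal} this ray passes strictly between the ends of the edge. The direction of any other ray is maximized at a single vertex. This vertex is alone on its chord and so lies on the ray.
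\end{proof}

Label the vertices cyclically by $w_j$, $j\in\Z/N$. Let $R_j$ be the ray crossing the edge $w_jw_{j+1}$, and let $\eps_j$ be the angle between $w_j$ and $w_{j+1}$. The only ray that can lie strictly between $R_{j-1}$ and $R_j$ is the one through $w_j$.

\subsection{Vertices in a quadrant}
The following two lemmas also hold after shifting or reversing the labels.

\begin{lem}\label{lem:triple}
If $\eps_0+\eps_1\le\pi/2$, then $w_1$ lies on a ray, the line $w_0w_2$ is a chord perpendicular to $w_1$, and $w_1$ is the only point of $S$ beyond this chord.
\end{lem}
\begin{proof}
Let $y\in S$ lie in the triangle $w_0w_1w_2$ but not on the side $w_0w_1$. The line $w_0y$ meets $W$ only inside the triangle, so it is a chord by (A). Its normal lies strictly between $R_0$ and $R_1$, so it is the ray through $w_1$. Hence all such $y$ lie on one line through $w_0$, which must be $w_0w_2$. The same argument from $w_2$ excludes the interior of the side $w_0w_1$.
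\end{proof}

Call $w_0,w_1,w_2,w_3$ a \Def{trapezoid} if $\eps_0+\eps_1<\pi/2$, $\eps_1+\eps_2<\pi/2$, and $w_0w_3$ is parallel to $w_1w_2$. Its \Def{diagonals} are the open segments $w_0w_2$ and $w_1w_3$. They are altitudes of the triangle $0,w_1,w_2$, so they cross at a point of $R_1$.

\begin{lem}\label{lem:view}
Let $w_0,\dots,w_3$ be a trapezoid. If $y\in S$ lies on the diagonal $w_0w_2$ and $\inner{y,w_3}\ge0$, then $y$ is the crossing point of the diagonals.
\end{lem}
\begin{proof}
Otherwise the line $w_3y$ misses $w_1$. By Lemma~\ref{lem:triple} its outermost points are $w_3$ and $y$, so it is a chord. Its normal lies strictly between the normal $R_1$ of $w_0w_3$ and the normal $R_2$ of $w_2w_3$. So it is perpendicular to $w_2$ and therefore equals $w_1w_3$, a contradiction.
\end{proof}

\section{Faces have at most twenty edges}\label{sec:ten}

We first show that a trapezoid cannot have empty diagonals. We then show that a polygon with eleven or more vertices would contain such a trapezoid.

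\begin{prop}\label{prop:trap}
Every trapezoid has a point of $S$ on one of its diagonals.
\end{prop}
\begin{proof}
Suppose that $w_0,\dots,w_3$ is a counterexample, and write $\lambda_j=\lambda_{w_j}$.

\emph{Step 1: the trapezoid is regular.}
By Lemma~\ref{lem:triple}, its three edges contain no further points of $S$, and $g=\inner{w_j,w_{j+1}}$ is the same for $j=0,1,2$. By \eqref{eq:two}, the number $\lambda_j(|w_j|^2-g)$ is the same for $j=0,\dots,3$. Also $\lambda_0(|w_0|^2-g')=\lambda_2(|w_2|^2-g')$ with $g'=\inner{w_0,w_2}$. We have $g'\neq g$, because $w_0$ is not on the axis of $w_1w_2$. Hence $\lambda_0=\lambda_2$ and $|w_0|=|w_2|$. Likewise $|w_1|=|w_3|$, and so $\eps_0=\eps_1=\eps_2=2\beta$ for some $\beta<\pi/8$.

Up to sign, $\det(w_0-w_3,w_1-w_2)$ equals $(|w_0|^2-|w_1|^2)\sin4\beta$. Thus all four vertices have the same norm $\varrho$ and the same weight. We divide $S$ by $\varrho$ and rescale so that these weights are $1$. After rescaling the lengths $\ell$, equations \eqref{eq:bal} and \eqref{eq:chord} remain valid with $c=k+X^2$, where $k=\varrho^{-2}$.

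Let $H$ be the axis containing $R_1$ and $H'$ the axis through $w_1$, with lengths $\ell$ and $\ell'$. Applying \eqref{eq:chord} to $w_1w_2$ and $w_0w_2$ gives
\[
\ell\sin\beta=k+\cos2\beta,\qquad \ell'\sin2\beta=k+\cos4\beta .
\]
Put $C=\cos2\beta$, $D=2C-1$, $e=1-C$ and $U=k+1+2Ce$. Note that $2C^2>1$ and $0<D<C$. On the chord $w_0w_3$ we have $X=\cos3\beta=D\cos\beta$, and $w_0$ has the coordinate $Y_1=\sin3\beta=(2C+1)\sin\beta$. Equation \eqref{eq:chord} for $i=1$ gives
\[
T:=c(\Lambda-2)=\ell\sin3\beta-k-\cos6\beta=2C(U+e)>0 .
\]
So this chord has points of $S$ between $w_0$ and $w_3$. Let $b$ be the one next to $w_0$. As $w_0$ and $w_3$ cancel in \eqref{eq:bal}, its coordinate $Y_2$ is nonnegative.

\emph{Step 2: the position of $b$.}
In an affine chart, $\Arr$ consists of the axes and the lines $E_w=\{x:\inner{w,x}=1\}$ for $w\in S$. Write $E_j=E_{w_j}$. Exactly three lines pass through each of the points $q=E_1\cap E_2\in H$ and $u=E_0\cap E_2\in H'$. By Lemma~\ref{lem:triple}, no line crosses the segment $qu$.

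All regions are triangles. Hence the region beyond $qu$, seen from the origin, has sides on $E_2$, $H$ and $E_0$, and its third vertex is $v=H\cap E_0$. In turn, the region beyond $uv$ has sides on $E_0$, $H'$ and $E_b$. Its third vertex is the vertex $u'$ that follows $u$ on $H'$.

The reflection in $H'$ exchanges $w_0$ and $w_2$, so the same argument applies on the other side of $H'$. It yields the triangle $u,v^*,u'$, where $*$ denotes the mirror image. Thus the two neighbors of $H'$ at $u'$ are $E_b$ and $E_{b^*}$. In other words, $b$ and $b^*$ are the outermost points of their chord perpendicular to $H'$.

By (I2), the angle of the region $u,v,u'$ at $u'$ is not obtuse. This means that $b$ lies on $H'$ or on the same side of $H'$ as $R_1$. Now $H'$ meets the chord $w_0w_3$ at the coordinate $Y^\circ=X\tan\beta=D\sin\beta$. Hence $Y_2=\tau Y^\circ$ with $0\le\tau\le1$. We have $Y^\circ(\ell+2Y_1)=DU$, so \eqref{eq:chord} for $i=2$ becomes
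\begin{equation}\label{eq:b}
\lambda_b(k+|b|^2)=T-Y_2(\ell+2Y_1)=T-\tau DU .
\end{equation}

\emph{Step 3: the case $\tau<1$.}
The distance of $b$ from $H'$ is $Y'=(1-\tau)X\sin\beta>0$. By \eqref{eq:bal}, the chord $bb^*$ has total weight at least $2\lambda_b$. The angle between $b$ and $b^*$ is at most $2\beta$. So \eqref{eq:chord}, \eqref{eq:b} and $T>DU$ give
\[
\ell'Y'\ \ge\ \lambda_b\bigl(k+\inner{b,b^*}\bigr)\ \ge\ C(T-\tau DU)\ \ge\ (1-\tau)CT\ >\ (1-\tau)U .
\]
But $\ell'Y'=(1-\tau)\frac D2(k+\cos4\beta)<(1-\tau)U$, a contradiction.

\emph{Step 4: the case $\tau=1$.}
Step~2 with reversed labels shows that all points strictly between $w_0$ and $w_3$ have $Y\ge-Y^\circ$. So \eqref{eq:bal} gives $\Lambda-2\ge2\lambda_b$, that is, $T\ge2c\lambda_b$. Put $V=c-(Y^\circ)^2=k+CD^2$. Then $k+|b|^2=2c-V$ and $2c=2V+eD^2$. By \eqref{eq:b}, the inequality $T\ge 2c\lambda_b$ says that $TV\le2cDU$. However,
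\[
TV-2cDU=e\,(2UV+2CV-D^3U)>0,
\]
because $V>D^3$.
\end{proof}

\begin{prop}\label{prop:window}
Any three consecutive angles satisfy $\eps_0+\eps_1+\eps_2>\pi/2$.
\end{prop}
\begin{proof}
Suppose not. By (A), the line $w_0w_3$ is a chord. Its normal lies strictly between $w_1$ and $w_2$, which are the normals of $w_0w_2$ and $w_1w_3$. So its normal is $R_1$, and we have a trapezoid. By Proposition~\ref{prop:trap} and Lemma~\ref{lem:view}, the crossing point $y$ of the diagonals lies in $S$ and is the only point of $S$ on them.

The ray $R_1$ splits $\eps_1$ into an angle $\phi_1$ next to $w_1$ and an angle $\phi_2$ next to $w_2$. By symmetry we may assume $\phi_1\ge\phi_2$. On the chord $w_0w_2$, the points $w_2,y,w_0$ have coordinates
\[
Y_2=X\tan\eps_1,\qquad Y_*=X\tan\phi_1,\qquad -Y_0=-X\tan\eps_0 .
\]
This chord gives a root plane of size $4$. By (I2),
\[
\arctan\frac{Y_2}{\sqrt c}=\arctan\frac{Y_*}{\sqrt c}+\arctan\frac{Y_0}{\sqrt c},
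\qquad\text{so}\qquad Y_0=\frac{Y_2-Y_*}{1+Y_2Y_*/c}.
\]
Since $c>X^2$, this implies $\eps_0>\phi_2$. The other diagonal gives $\eps_2>\phi_1$ in the same way. Hence $\eps_1<\pi/4$, and
\[
x:=Y_*/Y_2\ \ge\ \tan(\eps_1/2)/\tan\eps_1\ >\ \sqrt2-1 .
\]
On the other hand, \eqref{eq:two} gives
\[
X^2+Y_0^2=|w_0|^2>\inner{w_0,w_1}=\inner{w_1,w_2}=\inner{y,w_2}=X^2+Y_*Y_2 .
\]
As $Y_0<Y_2-Y_*$, we get $(1-x)^2>x$. This is false for $\sqrt2-1<x<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ten}]
By Section~\ref{sec:back} we may assume that the rank is three. Suppose $m\ge11$. The angles $\eps_j$ add up to $2\pi$, so Proposition~\ref{prop:window} gives $N\le11$. Hence $N=m=11$, and all vertices lie on rays. Any nine consecutive angles add up to more than $3\pi/2$, so $\eps_j+\eps_{j+1}<\pi/2$ for all $j$. By Lemma~\ref{lem:triple} and \eqref{eq:two}, the number $g=\inner{w_j,w_{j+1}}$ is independent of $j$, and $0<g<|w_j|^2$.

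The ray opposite to $w_j$ is $R_{j+5}$, so $\inner{w_j,w_{j+5}}=\inner{w_j,w_{j+6}}$. Thus $\inner{w_j,w_{j+5}}=-G$ is independent of $j$. Computing the squared distance of the edge $w_{j+5}w_{j+6}$ from the origin in two ways gives
\[
\frac{G^2}{|w_j|^2}=f\bigl(|w_{j+5}|^2,|w_{j+6}|^2\bigr),\qquad f(A,B)=\frac{AB-g^2}{A+B-2g}.
\]
For $A,B>g$ the function $f$ increases in each variable, and $f(A,A)=(A+g)/2$. Let $M$ and $\mu$ be the largest and the smallest value of $|w_j|^2$. Then $M(\mu+g)\le2G^2\le\mu(M+g)$, so $M=\mu$. Therefore $W$ is a regular $11$-gon centered at the origin, and any four consecutive vertices form a trapezoid.

By Proposition~\ref{prop:trap} and symmetry, some $y\in S$ lies on the diagonal $w_0w_2$, at least as close to $w_2$ as to $w_0$. Its angle with $w_3$ is at most $4\pi/11$, so $y\in R_1$ by Lemma~\ref{lem:view}. Then its angle with $w_{-1}$ is $5\pi/11<\pi/2$. Lemma~\ref{lem:view} with reversed labels now gives $y\in R_0$, a contradiction.
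\end{proof}

\section{Finiteness in rank three}\label{sec:three}

A line is \Def{ordinary} for a finite set $P$ in the real projective plane if it contains exactly two points of $P$. We use the following consequence of \cite[Theorem~1.5]{GT}. Suppose that $P$ has $n$ points and at most $5n$ ordinary lines, and that $n$ is large. Then either $n/2-O(1)$ points of $P$ are collinear, or $P$ differs in $O(1)$ points from a coset $\Gamma\oplus g$ with $3g\in\Gamma$. Here $\Gamma$ is a finite subgroup of the group of smooth real points of an irreducible cubic, in which collinear triples add up to zero.

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $P$ be the set of the $n$ roots, viewed as points of the projective plane. By Theorem~\ref{thm:ten}, no more than $10$ of them are collinear. By (I2), the two points on an ordinary line are orthogonal. The points orthogonal to a given point are collinear, so each point lies on at most $10$ ordinary lines. Thus there are at most $5n$ ordinary lines. If $n$ is large, then $P$ differs in $O(1)$ points from a coset on an irreducible cubic $F=0$.

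The tangent at a point $x$ of the coset meets the cubic again in $\ominus2x$, which also lies in the coset. At most nine points satisfy $3x=0$, and at most six tangents pass through any point of the plane. Hence the tangent at $x$ is ordinary for all but $O(1)$ points $x$ of the coset. In that case $\ominus2x$ is the point of the tangent orthogonal to $x$, namely $x\times\nabla F(x)$.

So the form $F(x\times\nabla F(x))$ of degree $9$ vanishes at more than $27$ points of the cubic. By B\'ezout's theorem it vanishes on the whole cubic. But the neutral element $o$ is a real flex, and its tangent meets the cubic only in $o$. The point $o\times\nabla F(o)$ lies on this tangent and is different from $o$. This is a contradiction.
\end{proof}

\section{Higher rank}\label{sec:higher}

Throughout this section, $\Arr$ is an irreducible inscribed arrangement of rank $d\ge4$. We first determine its localizations of rank three and then assemble them.

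\subsection{Localizations of rank three}

\begin{prop}\label{prop:local}
Every irreducible localization of $\Arr$ of rank three is one of the arrangements of Theorem~\ref{thm:list}.
\end{prop}
\begin{proof}
View the localization $\Arr_X$ as an arrangement of $n$ lines in the projective plane. The number of intersection points on a line $H$ equals the number of hyperplanes of the restriction $\Arr^H$ that contain $X$. By (I3), $\Arr^H$ is irreducible and inscribed, and it has rank $d-1\ge3$. The flat $X$ has codimension two in $H$. So by Theorem~\ref{thm:ten} each line has at most $10$ intersection points.

Langer's inequality \cite[Proposition~11.3.1]{Langer} states that $n$ lines, no more than $2n/3$ of them concurrent, have at least $n(n+3)/3$ incidences with their intersection points. For $n\ge28$ its hypothesis holds by Theorem~\ref{thm:ten}, and it gives the contradiction $n(n+3)/3\le10n$. Hence $n\le27$.
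\end{proof}

\begin{lem}\label{lem:H}
If $\Arr$ has a localization of type $H_3$, then $\Arr$ is a reflection arrangement.
\end{lem}
\begin{proof}
Call a root plane pentagonal if it has five roots at equal angles. By Theorem~\ref{thm:list}, a localization of type $H_3$ has the standard metric, so each of its roots lies in a pentagonal plane. Such a plane has irrational cross ratios and cannot occur in a restriction of a Weyl arrangement.

Let $\Pi$ be pentagonal. Every root that is neither in $\Pi$ nor orthogonal to $\Pi$ spans with $\Pi$ a localization of type $H_3$. Hence that root lies in a pentagonal plane. It also follows that the reflections in the roots of $\Pi$ preserve $\Arr$. By (I4), every root lies in a pentagonal plane. So $\Arr$ is invariant under the reflections in all of its hyperplanes.
\end{proof}

From now on we assume that there is no localization of type $H_3$.

\subsection{Dominant systems}
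A \Def{system} on an irreducible root plane of size $m$ is a choice of roots $\alpha_i$, $i\in\Z/2m$, in cyclic order, such that $\alpha_{i+m}=-\alpha_i$ and
\[
\alpha_{i-1}+\alpha_{i+1}=c_i\alpha_i\qquad\text{with } c_i\in\Z_{>0}.
\]
Proportional systems are identified. A crystallographic choice of roots for a localization induces a system on each of its irreducible planes.

In a system, $\alpha_{i-1}$ determines $\alpha_{i+1}$. So a plane of odd size has at most one system. For even $m$ the roots fall into two alternating \Def{classes}, and two systems differ by rescaling one class. Let $p$ be the product of the greatest common divisors of the $c_i$ in the two classes. It does not depend on the system. One of the two divisors is $1$, because a root of maximal length has $c_i=1$. So the system is unique if $p=1$.

If $p>1$, there are exactly two systems, and we call the plane \Def{ambiguous}. In each of them, the class whose $c_i$ are divisible by $p$ is \Def{short} and the other one is \Def{long}. Multiplying the short roots by $p$ gives the other system and exchanges the two names. Write the generators as $N_\alpha\alpha$ with $N_\alpha>0$, and put
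\[
\kappa=\prod_{\alpha\text{ short}}N_\alpha\Big/\prod_{\alpha\text{ long}}N_\alpha ,
\]
where each pair $\pm\alpha$ is counted once. The ratios of the two systems satisfy $\kappa\kappa'=p^{m/2}$. We call a system \Def{dominant} if $\kappa>p^{m/2}$. At most one of the two systems is dominant. A plane of size $4$ is \Def{square} if its roots are at equal angles. For an ambiguous plane of size $4$, this holds exactly if both classes are orthogonal pairs.

\begin{prop}\label{prop:dom}
Let $\mathcal B$ be an inscribed arrangement of one of the fifteen crystallographic types in Theorem~\ref{thm:list}. Then all its root planes have size at most $6$, and the following holds.
\begin{enumerate}
\item[(i)] If $\mathcal B$ is not of type $B_3$ or $\Arr_3(13,2)$, it has a crystallographic choice of roots that is dominant on every ambiguous plane.
\item[(ii)] In type $B_3$, the coordinate roots $e_i$ are orthogonal. The choice $\{2e_i,\,e_i\pm e_j\}$ is dominant on all three ambiguous planes or on none.
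\item[(iii)] In type $\Arr_3(13,2)$, there are two crystallographic choices that agree and are dominant on three ambiguous planes, and differ on the other six. These six planes, with their generators, are congruent. They have size $4$ and exactly one orthogonal class.
\end{enumerate}
\end{prop}
\begin{proof}
For a plane of size $3$ with roots $\alpha_1+\alpha_2+\alpha_3=0$, condition (I1) says
\begin{equation}\label{eq:A2}
N_{\alpha_1}:N_{\alpha_2}:N_{\alpha_3}=\inner{\alpha_2,\alpha_3}:\inner{\alpha_1,\alpha_3}:\inner{\alpha_1,\alpha_2}.
\end{equation}
For a plane with roots $\alpha,\beta,\alpha\pm\beta$ and $\alpha\perp\beta$, it says
\begin{equation}\label{eq:B2}
N_{\alpha+\beta}=N_{\alpha-\beta}=:N,\qquad (N_\alpha+N)|\alpha|^2=(N_\beta+N)|\beta|^2 .
\end{equation}

We begin with the eight types named in Theorem~\ref{thm:list}. The types $A_3$ and $\D_{3,1}$ have no ambiguous planes. For the other six, the planes of size $2$ determine the form of the inner product by (I2). Equations \eqref{eq:A2} and \eqref{eq:B2} then determine the $N_\alpha$. We list the solutions up to scaling. The roots of $B_3$ are $e_i$ and $e_i\pm e_j$. Each of the last four arrangements below is inscribed for a whole interval of parameters, which together with its number of hyperplanes and the sizes of its planes identifies it in Theorem~\ref{thm:list}.

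\emph{Types $B_3$ and $\D_{3,2}$.} The $e_i$ are orthogonal, say $|e_i|^2=a_i$. For some $t\in\R$,
\[
N_{e_i\pm e_j}=\frac1{a_ia_j},\qquad N_{e_i}=\frac{1+ta_i}{a_i^2}.
\]
In the system with $e_i,e_j$ short, $\kappa=(1+ta_i)(1+ta_j)$. So the system with $2e_i,2e_j$ long is dominant if and only if $t<0$. This proves (ii). In $\D_{3,2}$ the root $e_3$ is missing and $t=-1/a_3<0$, so the choice $\{2e_1,2e_2,e_i\pm e_j\}$ is dominant.

\emph{Type $\Arr_3(10,2)$} is $B_3$ together with $\delta=e_1+e_2+e_3$. Here $|e_i|=1$ and $\inner{e_i,e_j}=s$ with $-\frac13<s<0$, and
\[
N_{e_i+e_j}=1,\quad N_{e_i}=2,\quad N_{e_i-e_j}=\frac{1+3s}{1-s},\quad N_\delta=\frac{-2s}{1+2s}.
\]
The three ambiguous planes have $\kappa=4(1-s)/(1+3s)>4$.

\emph{Type $\Arr_3(11,1)$} is $B_3$ together with $\delta_\pm=\pm e_1+e_2+e_3$. Here $e_1\perp e_2,e_3$, $|e_2|=|e_3|=1$, $\inner{e_2,e_3}=s$ and $|e_1|^2=1+s$ with $-\frac12<s<0$. We get $N_{e_1\pm e_2}=N_{e_1\pm e_3}=1$, $N_{e_2}=N_{e_3}=2$ and
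\[
N_{e_1}=\frac{2-s}{1+s},\quad N_{e_2+e_3}=\frac1{1+s},\quad N_{e_2-e_3}=\frac{1+2s}{1-s},\quad N_{\delta_\pm}=\frac{-s}{1+s}.
\]
The four ambiguous planes have the ratios $2(2-s)/(1+s)$ (twice), $4(1-s^2)/(1+2s)$ and $(2-s)/s^2$. All of them exceed $4$.

\emph{Type $\Arr_3(13,2)$} is $B_3$ together with the four roots $\delta=e_1\pm e_2\pm e_3$. The $e_i$ are orthonormal, and $N_{e_i\pm e_j}=1$, $N_\delta=q$, $N_{e_i}=2+q$ with $q>0$. The three coordinate planes have $\kappa=(2+q)^2>4$. The other six ambiguous planes are spanned by $e_i$ and $e_j\pm e_k$. Halving the four roots $\delta$ changes the system on these six and on no other plane. This proves (iii).

\emph{Type $\Arr_3(13,1)$} has the roots $f_i$, $f_i-f_j$, $\delta$ and $\delta\pm f_i$, where $f_1+f_2+f_3=0$. Here $|f_i|=1$, $\delta\perp f_i$ and $|\delta|^2=q>\frac12$, and
\[
N_{\delta\pm f_i}=1,\quad N_{f_i}=2q+1,\quad N_{f_i-f_j}=\frac{2q-1}3,\quad N_\delta=1+\frac2q .
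\]
The plane of size $6$ has $p=3$ and $\kappa>27$. The three planes of size $4$ have $\kappa=5+2q+2/q>4$.

It remains to treat the seven other types. By uniqueness, the zonotope is the projection of the Coxeter zonotope of $E_6$, $E_7$ or $E_8$, which is inscribed by \cite[Proposition~4.5]{MS}. We choose the primitive restricted roots. Then $N_\alpha=\sum_{k\ge1}k\,n(k\alpha)$, where $n(k\alpha)$ counts the roots that project to $k\alpha$. An irreducible root plane comes from an irreducible parabolic subsystem of rank at most $7$ with two marked simple roots. The numbers $n$ are found by sorting its roots by the two marked coefficients.

Type $A$ gives planes of size $3$. In type $D_k$ the coordinates form two blocks of sizes $b_1,b_2$ and a block of $s$ zeros, where $s\ne1$ and $b_1+b_2+s=k\le7$. We have $n(e_1\pm e_2)=b_1b_2$, $n(2e_i)=\binom{b_i}2$ and $n(e_i)=2sb_i$. If the plane has size $4$, then
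\[
\kappa=\frac{4b_1b_2}{(b_1-1)(b_2-1)}>4\quad(s=0),\qquad
\kappa=\Bigl(1+\frac{2s-1}{b_1}\Bigr)\Bigl(1+\frac{2s-1}{b_2}\Bigr)\ge5\quad(s\ge2).
\]
In types $E_6$ and $E_7$ only the conjugacy class of the unmarked subsystem matters. The classes $(E_6,D_4)$, $(E_6,A_2A_1^2)$ and $(E_7,A_4A_1)$ give planes of sizes $3$, $5$ and $5$. The table lists all other classes, with nodes in Bourbaki's numbering.
\begin{center}
\begin{tabular}{c|c|c|c|c|c}
type & unmarked & marked & $p$ & $N_\alpha$, short & $N_\alpha$, long\\ \hline
$E_6$ & $A_4$ & $1,2$ & $2$ & $10,10$ & $1,5$\\
 & $A_3A_1$ & $2,3$ & $2$ & $8,14$ & $4,4$\\
 & $A_2^2$ & $2,4$ & $3$ & $9,9,9$ & $1,1,1$\\ \hline
$E_7$ & $D_5$ & $1,7$ & $2$ & $16,16$ & $1,10$\\
 & $A_5$ & $1,2$ & $2$ & $15,22$ & $6,6$\\
 & $D_4A_1$ & $1,6$ & $2$ & $18,18$ & $8,8$\\
 & $A_3A_1^2$ & $3,6$ & $2$ & $8,8,28$ & $2,2,14$\\
 & $A_2^2A_1$ & $3,5$ & $2$ & $6,6,42$ & $3,3,9$\\
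 & $A_5$ & $1,3$ & $3$ & $15,15,15$ & $1,1,1$\\
 & $A_3A_2$ & $2,4$ & $3$ & $12,12,24$ & $1,4,4$\\
 & $A_2A_1^3$ & $4,6$ & $3$ & $18,18,18$ & $4,4,4$
\end{tabular}
\end{center}
In every row $\kappa>p^{m/2}$.
\end{proof}

\subsection{Square planes}
A square plane can lie in a localization of type $B_3$ in two ways, since either class can be the pair of coordinate roots. In $F_4$ both ways occur.

\begin{lem}\label{lem:F}
Let $\Pi$ be a square plane such that all irreducible localizations of rank three containing it are of type $B_3$. Then the same class of $\Pi$ consists of coordinate roots in all of them, or $\Arr$ is the reflection arrangement $F_4$.
\end{lem}
\begin{proof}
Let $e_1,e_2$ be orthonormal roots in $\Pi$. Each of these localizations adds to $\Pi$ either the roots
\[
a,\ a\pm e_1,\ a\pm e_2\qquad\text{or the roots}\qquad b,\ b+\tfrac12(\pm e_1\pm e_2),
\]
with $a,b\in\Pi^\perp$. Let $A=-A$ and $B=-B$ be the sets of vectors $a$ and $b$ that occur. No element of $A$ is parallel to an element of $B$, and all remaining roots outside $\Pi$ lie in $\Pi^\perp$. Suppose that both sets are nonempty.

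Fix $a\in A$ and $b\in B$ with $\inner{a,b}\ge0$. Let $\Pi'$ be their span, and let $m'$ be its size. Put $\gamma=a+e_1$ and $\eta=b+\frac12(e_1+e_2)$. These roots are not orthogonal, so their plane has a third root. Its component in $\Pi'$ is a root, so $m'\ge3$.

In the localization $\Pi'+\R e_1$, the set $S$ of Section~\ref{sec:polygon} for the plane $\Pi'$ is $\{0\}\cup(A\cap\Pi')$. Lemma~\ref{lem:polygon} gives $|A\cap\Pi'|\ge m'$. In the same way $|B\cap\Pi'|\ge m'$. The two numbers are even and add up to at most $2m'$, so both equal $m'$. Hence $m'\in\{4,6\}$, and the localization has $2m'+1$ hyperplanes. In the list of Theorem~\ref{thm:list}, it can only be $B_3$ or $\Arr_3(13,1)$; see the multiplicities in~\cite{Gr}.

In the second case $A\cap\Pi'$ is a regular hexagon. So there are $a',a''\in A$ with $\inner{a',a''}<0$ and $a'+a''\in A$. By (I2), some root lies strictly between $a'+e_1$ and $a''+e_2$. Its component in $\Pi$ must be parallel to $e_1+e_2$. This gives $\frac12(a'+a'')\in B$, a contradiction.

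So $m'=4$. Then $A\cap\Pi'=\{\pm a,\pm a'\}$ with $a\perp a'$, and the other roots of $\Pi'$ are $a\pm a'$. By symmetry these two are orthogonal as well, so $|a|=|a'|$. We may write $b=\mu(a+a')$ with $\mu>0$.

Consider the plane of $\gamma$ and $-b+\frac12(e_1+e_2)$. A third root in it would, up to sign, have its component in $\Pi$ strictly between $e_1$ and $e_1+e_2$, or its component in $\Pi'$ strictly between $a$ and $b$. Both are impossible. So the two roots are orthogonal, which means $\inner{a,b}=\frac12$. Next, a third root in the plane of $\gamma$ and $\eta$ must be $\gamma-\eta$ or $\gamma-2\eta$. Thus $a-b\in B$ or $a-2b\in A$, and either case forces $\mu=\frac12$. It follows that $|a|=1$ and $|b|^2=\frac12$, and that the roots in $\Pi+\Pi'$ form the arrangement $F_4$.

The relations $|a|=1$, $|b|^2=\frac12$ and $\inner{a,b}=\pm\frac12$ now hold for all $a\in A$ and $b\in B$. Hence no element of $A\cup B$ loses length under projection onto $\Pi'$, and so $A\cup B\subset\Pi'$. A root $\zeta$ outside $\Pi+\Pi'$ therefore lies in $\Pi^\perp$. It spans planes of size $2$ with $a+e_1$ and with $a'+e_1$, since a third root would give an element of $A$ outside $\Pi'$. So $\zeta\perp\Pi+\Pi'$. By (I4) there is no such root.
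\end{proof}

\subsection{Gluing}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:H} we may assume that there is no localization of type $H_3$. We may also assume that $\Arr$ is not $F_4$. By Proposition~\ref{prop:local}, every irreducible root plane then has a system. We select one as follows.
\begin{itemize}
\item If the plane has only one system, or has a dominant one, we select that system.
\item Otherwise, by Proposition~\ref{prop:dom}, the plane has size $4$ and an orthogonal class. If it is not square, we make this class short.
\item If it is square and has no dominant system, then Lemma~\ref{lem:F} applies by Proposition~\ref{prop:dom}. We make the class of coordinate roots short.
\end{itemize}

Every irreducible localization of rank three has a choice of roots that induces the selected systems. In case (i) of Proposition~\ref{prop:dom} this is clear. In type $B_3$, either $\{2e_i,e_i\pm e_j\}$ is dominant on all three ambiguous planes, or our rule makes the coordinate roots short on all three. In type $\Arr_3(13,2)$, the rule treats the six congruent planes alike.

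Let $x,y$ be distinct root lines in an irreducible plane, and let $r(x,y)$ be the ratio of the lengths of their roots in the selected system. Put $r(x,x)=1$. By the previous paragraph,
\begin{equation}\label{eq:cocycle}
r(x,y)\,r(y,z)=r(x,z)
\end{equation}
whenever all three terms are defined. By (I2), $r$ is defined on all edges of the graph that joins non-orthogonal root lines.

We claim that the product of $r$ along every closed walk in this graph is $1$. By \eqref{eq:cocycle}, a shortest counterexample has length at least four. It is a cycle without chords. Let $x_1,x_2,x_3,x_4$ be consecutive on it, so that $x_1\perp x_3$ and $x_2\perp x_4$. A third root line $y$ in the plane of $x_2$ and $x_3$ is orthogonal to neither $x_1$ nor $x_4$. Three applications of \eqref{eq:cocycle} give
\[
r(x_1,x_2)\,r(x_2,x_3)\,r(x_3,x_4)=r(x_1,y)\,r(y,x_4).
\]
This produces a shorter counterexample and proves the claim.

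Hence we can choose roots $\pm\alpha_H$ whose length ratios agree with $r$ on all edges. The roots of an irreducible plane span a connected subgraph, so they form the selected system.

Finally, let two regions be adjacent along a wall with root $\alpha$. Their other inward wall roots come in pairs $\beta,\beta'$ such that $\beta',\alpha,-\beta$ or $\beta,\alpha,-\beta'$ are consecutive in a root plane. So $\beta'-\beta\in\Z\alpha$, and the two regions give the same lattice. Thus $\Arr$ is crystallographic, and Theorem~\ref{thm:CH} completes the proof.
\end{proof}

\section{The remaining case}\label{sec:close}

An irreducible counterexample to Conjecture~\ref{conj} must be a simplicial arrangement of $n\ge28$ lines in the projective plane. It has no point on more than $10$ lines and at most $5n$ double points, and it is not a localization of any irreducible inscribed arrangement of higher rank. The upper bound on $n$ comes from~\cite{GT} and is far too large for an enumeration. The proof of Proposition~\ref{prop:local} cannot be carried over to rank three, because the restriction $\Arr_3(31,1)$ of $H_4$ has lines with $12$ intersection points. To finish the conjecture, it remains to show that this is the only irreducible strongly inscribable type of rank three with more than $27$ hyperplanes.

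\end{document}
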